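\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\kk}{\overline{k}}
\newcommand{\QQ}{\overline{\mathbf Q}}
\newcommand{\XX}{\overline{X}}
\newcommand{\Hdg}{{\rm Hdg}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\hpi}{\widehat{\pi}_1}
\newcommand{\cj}[1]{{}^{\sigma}{#1}}
\newcommand{\cji}[1]{{}^{\sigma^{-1}}{#1}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\newcommand{\sk}{\par\smallskip}
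\newcommand{\ms}{\par\medskip}
\begin{document}
\title{Hodge loci with a rational point over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a smooth variety over any subfield $k$ of $\C$. We show that a connected Hodge locus of an admissible variation of mixed Hodge structure on $X$ is defined over $k$ if it contains a $k$-rational point, provided that, for some $n\ge3$, the monodromy is trivial modulo $n$ and the Galois action on $H^1(X,\Z/n)$ is trivial. Saito and Schnell proved this for irreducible components, pure variations and algebraically closed $k$. Without the two provisos we bound the degree of the field of definition by Minkowski's number, which is optimal up to a shift in the rank and a factor $2$. For pure variations we also treat rational points at infinity. The proof uses $\ell$-adic interpolation of the Galois action on the fundamental group.
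\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $k$ be any subfield of $\C$, and $\kk\subset\C$ its algebraic closure. Let $X$ be a smooth connected complex variety defined over $k$, and $\HH$ an admissible graded-polarizable variation of mixed $\Z$-Hodge structure on $X$, with $\HH_{\Z}$ torsion-free of rank $r$. The main case is that of a polarizable variation of weight $0$. We assume nothing about a field of definition of $\HH$.

The Hodge classes, that is, the elements of $\HH_{\Z,x}\cap W_0\cap F^0$ for $x\in X$, form an analytic subset $\Hdg(\HH)$ of the \'etal\'e space of $\HH_{\Z}$. Its connected components are algebraic varieties which are finite over $X$, see \cite{CDK}, \cite{BPS}. By a {\it Hodge locus} we mean the image in $X$ of a {\it connected} component of $\Hdg(\HH)$. It can be reducible.
\sk
Saito and Schnell \cite[Theorem~1]{SS} showed that an irreducible component of the union of the Hodge loci is defined over $k$ if it has a $k$-rational point, for $\HH$ pure and $k$ algebraically closed. There are analogues for zero loci of normal functions \cite{Sa} and for weakly special subvarieties \cite[Theorem~1.20]{Kr}. Klingler, Otwinowska and Urbanik \cite{KOU} replaced the rational point by a condition on the monodromy, following work of Voisin \cite{Vo} in the geometric case. Over a general field $k$ these theorems give an unspecified finite extension, which depends on the locus. Our main result is that no extension is needed if the following conditions hold for one integer $n\ge3$:
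\sk\noindent
(a) The local system $\HH_{\Z}/n\HH_{\Z}$ on $X(\C)$ is constant.
\sk\noindent
(b) The group $\Gal(\kk/k)$ acts trivially on $H^1_{\text{\'et}}(X_{\kk},\Z/n)$.

\hd{Theorem~1.}{\it Assume {\rm(a)} and {\rm(b)}. Then every Hodge locus containing a $k$-rational point of $X$ is defined over $k$.}
\ms
Condition (a) is topological, and holds on a finite \'etale covering of $X$. Condition (b) does not involve $\HH$, and holds over a finite extension of $k$. Neither can be omitted, and $n=2$ is not enough, see (3.3) and (3.4). To state what is true without them, let
$$M(r)=\prod_p\,p^{\,\sum_{i\ge0}\lfloor r/(p^i(p-1))\rfloor}$$
be Minkowski's number, the least common multiple of the orders of the finite subgroups of $\GL_r(\Z)$. For $z\in X(\C)$ let $k(z)\subset\C$ be the field generated over $k$ by the coordinates of $z$.

\hd{Theorem~2.}{\it {\rm(i)} There is a finite extension $k_1$ of $k$, depending only on $X$ and $r$, with the following property. For each $z\in X(\C)$, all the Hodge loci through $z$ are defined over one extension of $k_1(z)$ whose degree divides $M(r)$. One may include here the Hodge loci of all finite direct sums of the variations $\HH^{\otimes i}\otimes(\HH^{\vee})^{\otimes j}$.
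\sk\noindent
{\rm(ii)} There is a constant $c=c(X,\HH)$ such that, for each irreducible component $Z_1$ of a Hodge locus of $\HH$ and each $z\in Z_1$, the subvariety $Z_1$ is defined over an extension of $k(z)$ of degree at most $c$.}
\ms
For $r\ge4$, any integer which can replace $M(r)$ in (i) is a multiple of $M(r-3)/2$, see (3.4). For $k=\kk$ and $z\in X(k)$ we recover \cite[Theorem~1]{SS}, now for connected Hodge loci and mixed variations.
\sk
The passage from irreducible to connected components is raised as a problem in the introduction of \cite{SS}. Theorems~1 and 2 settle it for the images of the connected components of $\Hdg(\HH)$. For the connected components of the union of the Hodge loci inside $X$ the assertion is false, see (3.5). Inside the Hodge bundle $V$, with the algebraic structure for which the connection $\nabla$ is regular \cite{De1}, the answer is positive and more elementary.

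\hd{Theorem~3.}{\it If $(V,\nabla)$ is defined over $k$, then so is every connected component of $\Hdg(\HH)\subset V$ containing a $k$-rational point of $V$.}
\ms
In the pure case the rational point may also lie at infinity.

\hd{Theorem~4.}{\it Let $\HH$ be pure of weight $0$, and let $X\subset\XX$ be an open embedding defined over $k$, where $\XX$ is smooth and $\XX\setminus X$ is a divisor with simple normal crossings. Let $Z$ be a Hodge locus whose closure in $\XX$ contains a $k$-rational point $z_0$. Then $Z$ is defined over a finite extension of $k$. If {\rm(a)} and {\rm(b)} hold, all the conjugates of $Z$ over $k$ are Hodge loci.}
\ms
Thus a Hodge locus which reaches a zero-dimensional stratum of the boundary is always defined over $\kk$. The assertion on conjugates is of the kind conjectured in \cite{KOU}, but does not require $(V,\nabla)$ to be defined over $k$.
\sk
We note two consequences of Theorem~1. The first removes the finite extensions from the description of the smallest field of definition $k_Z\supset k$ in \cite[Theorem~3]{SS}.

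\hd{Corollary~1.}{\it Assume {\rm(a)} and {\rm(b)}, and let $Z$ be a Hodge locus. Then $k_Z\subset k(z)$ for every $z\in Z$. If $Z$ is irreducible and $k$ has finite transcendence degree, then $k_Z=\bigcap_{z\in Z}k(z)$.}

\hd{Corollary~2.}{\it Assume {\rm(a)} and {\rm(b)}, and that the local period maps of $\HH$ are locally injective. Let $T$ be a smooth connected variety defined over $k$ which satisfies {\rm(b)} for the same $n$. Then a morphism of complex varieties $T\to X$ is defined over $k$ if it sends one $k$-rational point to a $k$-rational point.}
\ms
For abelian varieties Corollary~2 is Silverberg's theorem \cite{Si} that homomorphisms are defined over the field of $n$-torsion points, see (3.2).
\sk
One would most like to dispense with the rational point altogether. In our generality this is impossible, see (3.5). For families defined over $k$ the Hodge conjecture predicts that all Hodge loci are defined over $\kk$, and we do not prove this. The essential case is that of isolated points (see \cite{KOU}), about which monodromy gives no information.
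\sk
As in \cite{SS}, the theorem of the fixed part reduces Theorem~1 to a statement on monodromy. We compare a subvariety with its conjugates through the \'etale fundamental group, as in \cite{Kr} and \cite{Ur}. The difficulty is that the Galois group is not known to preserve the $\ell$-adic monodromy representation. However, the conjugates of this representation by the powers $\sigma^j$ of an automorphism depend $\ell$-adic analytically on $j$, whereas the monodromy of the conjugates of a subvariety depends periodically on $j$. This is Skolem's method, in the form of \cite{BGT} and \cite{Po}. Litt \cite[\S4]{Li} applied it to Galois actions on deformation rings of fundamental groups, in order to prove finiteness theorems for arithmetic representations.
\sk
Section~1 collects facts on Hodge classes and fundamental groups. The theorems are proved in Section~2. Section~3 contains the proofs of the corollaries and the examples.

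\hd{Conventions.}Varieties are reduced, possibly reducible, and points are complex points. We write $\cj T$ for the base change of a complex variety $T$ by $\sigma\in\Aut(\C)$. If $Z$ is a closed subvariety of a variety defined over $k$, then $k_Z$ is finitely generated over $k$, and $\sigma\in\Aut(\C/k)$ satisfies $\cj Z=Z$ exactly when it fixes $k_Z$ pointwise. So if $Z$ has at most countably many conjugates over $k$, then $k_Z/k$ is finite, and its degree is the number of conjugates.

\sect{1. Preliminaries}
This section recalls how Hodge classes propagate along subvarieties, and how automorphisms of $\C$ act on monodromy groups.

\hd{1.1.~The locus of Hodge classes.}Each connected component $Y$ of $\Hdg(\HH)$ is a variety finite over $X$. In the pure case this is the main theorem of \cite{CDK}, since the self-intersection number of a class is locally constant. In general $\Hdg(\HH)$ embeds in $\Hdg(\Gr^W_0\HH)$, and meets each component of the latter in a Zariski-closed subset \cite[\S3]{BPS}. There are only countably many components.

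Let $f:T\to X$ be a morphism from a connected variety, and $\beta$ a global section of $f^*\HH_{\Z}$. We shall use the following fact.
\sk\noindent
(1.1.1)\quad If $\beta$ is a Hodge class at one point, then it is so everywhere, and it defines a morphism of varieties over $X$ from $T$ to a connected component $Y$ of $\Hdg(\HH)$.
\sk\noindent
Indeed, any two points of $T$ are joined by a chain of images of smooth connected curves. On such a curve the global sections form a constant subvariation, by the theorem of the fixed part \cite[Theorem~7.22]{Sch}, \cite[Proposition~4.19]{SZ}. This gives the first assertion, and hence a holomorphic map $T\to Y$. As $Y$ lies in a covering space of $X$, the graph of this map is open and closed in $T\times_XY$, and is therefore algebraic.

\hd{1.2.~Galois action on fundamental groups.}The \'etale fundamental group $\hpi$ of a connected complex variety is the profinite completion of the topological one \cite[XII, 5.2]{SGA}. Let $z\in X(k)$ and $\Pi=\hpi(X,z)$. For a prime $\ell$, the monodromy extends to a continuous representation
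$$\rho:\Pi\to\GL(\HH_{\Z,z}\otimes\Z_{\ell}).$$
For a pointed morphism $f:(T,t)\to(X,z)$ with $T$ connected, let $\Delta(T)\subset\Pi$ be the image of $\hpi(T,t)$. The topological fundamental group is dense in $\hpi(T,t)$. So, for any subspace $S\subset\HH_{\Q,z}$, the vectors of $S\otimes\Q_{\ell}$ fixed by $\Delta(T)$ form the space
$$(S\otimes\Q_{\ell})^{\Delta(T)}=\bigl(S\cap H^0(T,f^*\HH_{\Q})\bigr)\otimes\Q_{\ell}.\leqno(1.2.1)$$

Base change by $\sigma\in\Aut(\C/k)$ gives an isomorphism $\hpi(T,t)\to\hpi(\cj T,\cj t)$, functorial in $(T,t)$. In particular $\Aut(\C/k)$ acts on $\Pi$. The action factors through $\Gal(\kk/k)$, since $X$ and $X_{\kk}$ have the same finite \'etale coverings \cite[XIII, 4.6]{SGA}. On $\Hom(\Pi,\Z/n)$ it is the action in (b). If $s$ is the automorphism of $\Pi$ given by $\sigma$, then
$$s\Delta(T)=\Delta(\cj T),\qquad s^m\Delta(T)=\Delta(T)\ \hbox{ for some }m\ge1.\leqno(1.2.2)$$
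The first equality is functoriality. For the second, choose a finitely generated extension $k'$ of $k$ over which $(T,t,f)$ is defined. Then $\Aut(\C/k')$ stabilizes $\Delta(T)$, and its image $\Gal(\kk/k'\cap\kk)$ in $\Gal(\kk/k)$ has finite index.

\hd{1.3.~Points at infinity.}This subsection is needed only for Theorem~4. Let $\HH$, $\XX$, $z_0$ be as in that theorem, and assume (a). Take a coordinate polydisc $B$ centered at $z_0$ in which the boundary is a union of coordinate hyperplanes. Set $B^*=B\cap X$, and fix $x\in B^*$. The local monodromies are quasi-unipotent and trivial modulo $n$, hence unipotent. Let $N_i$ be their logarithms. By \cite[Theorem~3.3]{CK}, all $\sum m_iN_i$ with $m_i>0$ have the same monodromy filtration $W'$ on $\HH_{\Q,x}$, and $N_iW'_j\subset W'_{j-2}$. So $\pi_1(B^*)$ acts trivially on
$$H_{\infty}:=\Gr^{W'}_0\HH_{\Q,x}.$$
The limit Hodge filtration $F_{\lim}$ at $z_0$ makes $H_{\infty}$ a Hodge structure of weight $0$, see \cite[Theorems~4.12 and 6.16]{Sch}.

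Let $f:T\to X$ be a morphism with $T$ connected. An {\it end} of $T$ consists of a smooth connected curve $\overline C$, a point $c_0\in\overline C$, and a morphism $g:C=\overline C\setminus\{c_0\}\to T$ such that $fg$ extends to a morphism $\overline C\to\XX$ sending $c_0$ to $z_0$. Given an end, choose $t\in C$ near $c_0$ and a path in $B^*$ from $fg(t)$ to $x$. Omitting pull-backs from the notation, we get inclusions $H^0(T,\HH_{\Q})\subset H^0(C,\HH_{\Q})\subset\HH_{\Q,x}$, and we have:
\sk\noindent
(1.3.1)\quad $H^0(C,\HH_{\Q})$ lies in $W'_0$, and $H^0(C,\HH_{\Q})\to H_{\infty}$ is an injective morphism of Hodge structures.
\sk\noindent
In fact, the limit mixed Hodge structure at $c_0$ is $(W',\exp(\sum\lambda_iN_i)F_{\lim})$ for some $\lambda_i\in\C$, so its graded piece of weight $0$ is $H_{\infty}$. The fixed part is a constant direct summand of the variation on $C$, and hence a direct summand of pure weight $0$ of this limit. The image in $H_{\infty}$ of a section will be called its {\it limit}. It does not depend on $t$ or on the path.
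\sk
Now put $\Pi=\hpi(X,x)$, and let $I\subset\Pi$ be the image of $\hpi(B^*,x)$. Using $t$ and the path, we get the image $\Delta(T)\subset\Pi$ of $\hpi(T,g(t))$, for which (1.2.1) holds. Its $I$-conjugacy class depends only on the end. For $\sigma\in\Aut(\C/k)$ we equip $\cj T$ with the conjugate end, using $\cj z_0=z_0$. Then:
\sk\noindent
(1.3.2)\quad There is an automorphism $s$ of $\Pi$, inducing the action of $\sigma$ on $\Hom(\Pi,\Z/n)$, such that $sI=I$, $s\Delta(T)=\Delta(\cj T)$, and $s^m\Delta(T)$ is $I$-conjugate to $\Delta(T)$ for some $m\ge1$.
\sk\noindent
To see this, let $X^h$ and $C^h$ be the inverse images of $X$ and $C$ in the henselizations of $\XX$ at $z_0$ and of $\overline C$ at $c_0$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA}, their finite \'etale coverings correspond to the finite coverings of $B^*$ and of a punctured disc around $c_0$, and those of $X^h$ come from $\kk$. The group $\Aut(\C/k)$ acts compatibly on the schemes $X^h$ and $X$, and all fiber functors of $X^h$ are isomorphic. Hence we get a homomorphism from $\Aut(\C/k)$ to the group of automorphisms of $\Pi$ preserving $I$, modulo conjugations by elements of $I$. It factors through $\Gal(\kk/k)$. The $I$-conjugacy class of $\Delta(T)$ is obtained by taking any fiber functor of $C^h$ as base point of both $T$ and $X^h$. This description is algebraic, so $\sigma$ carries the class of $\Delta(T)$ to that of $\Delta(\cj T)$. We choose the representative $s$ accordingly. The class of $\Delta(T)$ has a finite orbit by the argument for (1.2.2).

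\sect{2. Proofs of Theorems 1 to 4}
We begin with the interpolation argument, and then deduce the four theorems.

\hd{Proposition~2.1.}{\it Let $\ell$ be a prime, and put $q=\ell$ if $\ell$ is odd, $q=4$ if $\ell=2$. Let $\Pi$ be a profinite group, $\rho:\Pi\to\GL_r(\Z_{\ell})$ a continuous representation which is trivial modulo $q$, and $s$ a continuous automorphism of $\Pi$ fixing every continuous homomorphism $\Pi\to\Z/q$. For a subgroup $\Delta\subset\Pi$ and a subspace $S\subset\Q_{\ell}^r$, let $d(j)$ be the dimension of the space of vectors in $S$ fixed by $\rho(s^j\Delta)$. If the sequence $(d(j))_{j\ge0}$ is periodic, then it is constant.}
\ms\noindent
{\it Proof.} Extend $s$ and $\rho$ to the completed group algebra $\Lambda=\Z_{\ell}[[\Pi]]$. Let $J$ be the kernel of the augmentation $\Lambda\to\Z/q$, and $J_i$ the closure of $J^i$. Then $sJ=J$ and
$$\rho(J_i)\subset q^i\,{\rm Mat}_r(\Z_{\ell}).\leqno(2.1.1)$$
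The map $\gamma\mapsto\gamma-1$ is a continuous homomorphism $\Pi\to J/J_2$. The target is a profinite abelian group killed by $q$, so its continuous homomorphisms to $\Z/q$ separate its points. By the hypothesis on $s$ we get $s\gamma-\gamma\in J_2$ for all $\gamma\in\Pi$. Thus $\delta:=s-{\rm id}$ maps $\Lambda$ into $J_2$. From the identity $\delta(ab)=\delta(a)s(b)+a\,\delta(b)$ it follows by induction that
$$\delta(J_i)\subset J_{i+1}\qquad(i\ge0).\leqno(2.1.2)$$
For $\gamma\in\Pi$ and a variable $\tau$, put
$$R_{\gamma}(\tau)=\sum_{i\ge0}\binom{\tau}{i}\rho(\delta^i\gamma).$$
The matrix $\rho(\delta^i\gamma)$ is divisible by $q^i$ by (2.1.1) and (2.1.2), and $q^i/i!$ tends to $0$ in $\Q_{\ell}$. So the entries of $R_{\gamma}$ belong to the ring $\Q_{\ell}\langle\tau\rangle$ of power series whose coefficients tend to $0$. Expanding $s^j=({\rm id}+\delta)^j$, we find
$$R_{\gamma}(j)=\rho(s^j\gamma)\qquad(j\ge0).\leqno(2.1.3)$$

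Consider the linear equations $(R_{\gamma}(\tau)-1)v=0$ in $v\in S$, for all $\gamma\in\Delta$. They are given by a matrix over $\Q_{\ell}\langle\tau\rangle$ with $\dim S$ columns. Let $e$ be the largest size of a nonzero minor. By Strassman's theorem this minor has only finitely many zeros in $\Z_{\ell}$. Hence $d(j)=\dim S-e$ for all but finitely many $j$, and a periodic sequence with this property is constant. \qed
\ms
Every $n\ge3$ is divisible by an odd prime or by $4$. Under (a) and (b) we fix such a divisor $q$ and the prime $\ell$ dividing it. Since $\Z/q$ embeds in $\Z/n$, the proposition applies to the representation $\rho$ and the automorphisms $s$ of (1.2) and (1.3).

\hd{2.2.~Proof of Theorem~1.}Let $Z$ be the image of a connected component $Y$ of $\Hdg(\HH)$, and let $z\in Z$ be $k$-rational. Choose $y\in Y$ over $z$, and write $\alpha\in\HH_{\Z,z}$ for the Hodge class which it represents. Let $\sigma\in\Aut(\C/k)$.

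We apply Proposition~2.1 to $\Delta=\Delta(Y)$ and $S=\Q_{\ell}\,\alpha$. The sequence $d(j)$ is periodic by (1.2.2). The tautological section on $Y$ extends $\alpha$, so $d(0)=\dim S$. Therefore $d(1)=\dim S$, which means that $\Delta(\cj Y)$ fixes $\alpha$. By (1.2.1), the pull-back of $\HH_{\Z}$ to the connected variety $\cj Y$ has a global section with value $\alpha$ at $\cj y$. By (1.1.1) this section defines a morphism over $X$
$$\phi_{\sigma}:(\cj Y,\cj y)\to(Y,y).\leqno(2.2.1)$$
Hence $\cj Z\subset Z$. The same holds for $\sigma^{-1}$, so $\cj Z=Z$, and Theorem~1 follows. \qed
\sk
For later use, note that $\phi_{\sigma}$ is an isomorphism. Indeed, $\phi_{\sigma}\circ\cj(\phi_{\sigma^{-1}})$ is an endomorphism of $Y$ over $X$ fixing $y$, so it is the identity by the uniqueness of liftings to a covering space. Exchanging $\sigma$ and $\sigma^{-1}$ treats the other composition.

\hd{Remark~2.3.}Suppose that $\HH_{\Z}\otimes\Z_{\ell}$ comes from a lisse sheaf on $X_k$, as it does for a smooth projective family defined over $k$. Then $\rho(s\gamma)=g\rho(\gamma)g^{-1}$, where $g$ is the action of $\sigma$ on the fiber at $z$. If $g\equiv1$ modulo $q$, the binomial series for $g^{\pm\tau}$ give (2.1.3) directly. In this case (a) and (b) can thus be replaced by the triviality of the Galois action on $\HH_{\Z,z}/q$.

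\hd{2.4.~Proof of Theorem~2(i).}For an odd prime $\ell$, let $\Gamma_{\ell}\subset\GL_r(\F_{\ell})$ be the monodromy group of $\HH_{\Z}/\ell$. Let $P$ be the set of prime divisors of $|\GL_r(\F_3)|$. Put $\ell_2=3$. For odd $p\in P$ choose an odd prime $\ell_p$ generating $(\Z/p^2)^{\times}$. We claim that
$$v_p(|\Gamma_{\ell_p}|)\le v_p(M(r))\qquad(p\in P).\leqno(2.4.1)$$
For odd $p$, Minkowski's computation gives $v_p(|\GL_r(\F_{\ell_p})|)=v_p(M(r))$, see \cite[\S1]{Se}. For $p=2$, let $G$ be a Sylow $2$-subgroup of the closure of the monodromy group in $\GL_r(\Z_3)$. It maps isomorphically onto a Sylow $2$-subgroup of $\Gamma_3$. The trace of $g\in G$ lies in $\Q_3$ and in the field of $2$-power roots of unity, whose Galois group over $\Q$ is $\Z_2^{\times}$. So it is fixed by $3\in\Z_2^{\times}$. It is also fixed by $-1$, because the polarizations of the $\Gr^W_i\HH$ give ${\rm tr}\,g={\rm tr}\,g^{-1}$. As $3$ and $-1$ generate $\Z_2^{\times}$ topologically, the trace is rational. By Schur's theorem \cite[\S2]{Se}, the order of a finite linear group of degree $r$ in characteristic $0$ with rational traces divides $M(r)$. This proves (2.4.1). It follows that the greatest common divisor of the $|\Gamma_{\ell_p}|$, for $p\in P$, divides $M(r)$.
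\sk
Since $\pi_1(X)$ is finitely generated, for each $p\in P$ there are only finitely many connected \'etale Galois coverings $X'\to X$ whose group embeds in $\GL_r(\F_{\ell_p})$. Choose $k_1/k$ finite so that all these coverings and their deck transformations are defined over $k_1$, and each $X'$ satisfies (b) over $k_1$ with $n=\ell_p$.

Given $z$, let $K$ be the compositum of $k_1(z)$ and of the fields $k_Z$, for all the Hodge loci $Z\ni z$ in the statement. Fix $p\in P$, let $X'\to X$ be the covering with group $\Gamma_{\ell_p}$ trivializing $\HH_{\Z}/\ell_p$, and choose $z'\in X'$ over $z$. The degree $[k_1(z'):k_1(z)]$ divides $|\Gamma_{\ell_p}|$. On $X'$ all the tensor constructions on $\HH$ satisfy (a). If $Z$ is the image of $Y$, then each connected component of $Y\times_XX'$ surjects onto $Y$, and is a connected component of the locus of Hodge classes on $X'$. So $Z$ is the image of a Hodge locus through $z'$. Theorem~1 over the field $k_1(z')$ gives $K\subset k_1(z')$. Thus $[K:k_1(z)]$ divides every $|\Gamma_{\ell_p}|$, and hence $M(r)$. \qed

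\hd{2.5.~Proof of Theorem~2(ii).}We prove the bound for the image $Z_1$ of any irreducible component $Y_1$ of $\Hdg(\HH)$. By passing to a finite \'etale covering and a finite extension as in (2.4), we may assume (a) and (b). Let $y\in Y_1$ lie over $z$. Apply (2.2) over the field $k(z)$. As (2.2.1) is an isomorphism, $\Aut(\C/k(z))$ permutes the images of the irreducible components of $\Hdg(\HH)$ through $y$. It remains to bound the number of these components independently of $y$.

Choose a smooth compactification of $X$ with normal crossing boundary. The local monodromies are unipotent by (a), and $F^0$ extends to a subbundle of the canonical extension of $V$, see \cite{Sch}, \cite{Ka}. Cover $X$ by finitely many products $U$ of discs and sectors, each relatively compact in a chart of the compactification, and trivialize $\HH_{\Z}$ on $U$. For $\alpha\in\C^r$ put
$$A_{\alpha}=\{x\in U\mid\alpha\in F^0_x\}.$$
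The equations of $A_{\alpha}$ are linear in $\alpha$ and polynomial in the logarithms of the boundary coordinates, with coefficients holomorphic near the closure of $U$. So the $A_{\alpha}$ form a definable family in the o-minimal structure ${\mathbf R}_{\rm an,exp}$ of \cite{DM}. Their smooth loci do too, since being locally the graph of a complex differentiable map is a first-order condition. By o-minimality, the number of connected components of the smooth locus of $A_{\alpha}$, which is the number of irreducible components of $A_{\alpha}$, is bounded independently of $\alpha$. Every point of $\Hdg(\HH)$ has an open neighborhood isomorphic to some $A_{\alpha}$, and the bound follows. \qed

\hd{2.6.~Proof of Theorem~3.}The argument is a variant of the proof of Deligne's Principle~B, see \cite{De2}, \cite{CS}. Let $Y$ be the component. It is a closed algebraic subvariety of $V$, since on a desingularization of $Y$ the tautological section is flat, and therefore algebraic by regularity.

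Call a morphism from a smooth connected curve to $V$ horizontal if it defines a flat section of the pull-back of $V$. This property is preserved by $\sigma\in\Aut(\C/k)$, because $(V,\nabla)$ is defined over $k$. All curves mapping to $Y$ are horizontal, hence so are all curves mapping to $\cj Y$. By (1.1.1), a horizontal curve which meets $Y$ is contained in $Y$. The connected variety $\cj Y$ meets $Y$ at the given rational point, and each of its points is joined to this one by a chain of curves. So $\cj Y\subset Y$ for all $\sigma$, and $Y$ is defined over $k$. \qed

\hd{2.7.~Proof of Theorem~4.}Assume first (a) and (b), and use the notation of (1.3). Let $\sigma\in\Aut(\C/k)$, and let $T$ be a connected variety over $X$ with an end. We show:
\sk\noindent
(2.7.1)\quad For each $\beta\in H^0(T,\HH_{\Q})$ there is $\beta'\in H^0(\cj T,\HH_{\Q})$ with the same limit.
\sk\noindent
We may assume $\beta\ne0$. The subspaces $S_0=W'_{-1}$ and $S_1=W'_{-1}+\Q\beta$ of $\HH_{\Q,x}$ are stable under $\pi_1(B^*)$, since this group acts trivially on $H_{\infty}$. So the $S_i\otimes\Q_{\ell}$ are stable under $I$. By (1.3.2), the groups $s^{j+m}\Delta(T)$ and $s^j\Delta(T)$ are $I$-conjugate for every $j$. Hence the sequences $d_i(j)$ attached to $\Delta(T)$ and $S_i\otimes\Q_{\ell}$ are periodic, and therefore constant by Proposition~2.1. By (1.3.1) we have $d_0(0)=0$ and $d_1(0)=1$. So $d_0(1)=0$ and $d_1(1)=1$. By (1.2.1), $H^0(\cj T,\HH_{\Q})$ then contains a vector of $\beta+W'_{-1}$, which proves (2.7.1).
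\sk
Let $Z$ be the image of the component $Y$. Since $Y\to Z$ is finite and surjective and $z_0$ lies in the closure of $Z$, there is an end $C\to Y$. Apply (2.7.1) to the tautological section $\beta$ on $Y$. The common limit of $\beta$ and $\beta'$ has type $(0,0)$, so $\beta'$ has type $(0,0)$ along $\cj C$ by (1.3.1). Choose $e\ge1$ with $e\beta'$ integral. By (1.1.1), $e\beta'$ defines a morphism $\cj Y\to Y'$ to a connected component of $\Hdg(\HH)$. If $Z'$ is the image of $Y'$, then $\cj Z\subset Z'$.

Now apply (2.7.1) to $\sigma^{-1}$, to $Y'$ with the end $\cj C\to Y'$, and to $1/e$ times its tautological section. We get a section $\beta''$ on $\cji{Y'}$ whose pull-back to $C$ has the same limit as $\beta$. By the injectivity in (1.3.1), $\beta''$ and $\beta$ agree on $C$. Hence $\beta''$ is integral, and by (1.1.1) it defines a morphism $\cji{Y'}\to Y$. Thus $Z'\subset\cj Z$, and $\cj Z=Z'$ is a Hodge locus. There are only countably many Hodge loci, so $k_Z/k$ is finite.
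\sk
Without (a) and (b), we may assume $k=\kk$, and must show that $Z$ is defined over $k$. Take an affine neighborhood $U\subset\XX$ of $z_0$, defined over $k$, on which the boundary components are given by functions $u_i$ belonging to a system of \'etale coordinates over $k$. After adjoining roots of the $u_i$ of order $|\GL_r(\F_3)|$, the local system $\HH_{\Z}/3$ extends across the boundary, so it becomes constant on a further finite \'etale covering. We obtain a finite surjective morphism $U'\to U$ over $k$ with $U'$ smooth and connected. The inverse image $X'$ of $X$ is \'etale over $X$, is the complement of a divisor with simple normal crossings, and satisfies (a) and (b) with $n=3$.

The inverse image of $Z$ in $X'$ is a finite union of Hodge loci. The closure of one of them contains a point over $z_0$, and this point is $k$-rational. By the first part this locus is defined over $k$, so it has a $k$-rational point. Hence $Z$ has one, and $Z$ is defined over $k$ by Theorem~2(i). \qed

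\sect{3. Consequences and examples}
We prove the two corollaries, and then show by examples that the hypotheses of the theorems are needed.

\hd{3.1.~Proof of Corollary~1.}Condition (b) is inherited by $k(z)$, so Theorem~1 gives $k_Z\subset k(z)$. Under the additional hypotheses we can choose a $k_Z$-generic point $z$ of $Z$, and then a $k(z)$-generic point $z'$ of $Z$. The fields $k(z)$ and $k(z')$ are linearly disjoint over $k_Z$, so their intersection is $k_Z$. \qed

\hd{3.2.~Proof of Corollary~2.}Let $f:T\to X$ be the morphism. The variation
$$\HH'=\sHom(pr_1^*f^*\HH,\,pr_2^*\HH)$$
on $T\times X$ satisfies (a), and $T\times X$ satisfies (b) by the K\"unneth formula. The identity defines a section of $\Hdg(\HH')$ over the graph of $f$, and the image of this section is closed. It is also open. Indeed, near a point of the graph, the flat continuation of the identity is a Hodge class at $(t,x)$ only if the Hodge filtrations at $f(t)$ and $x$ coincide, that is, only if $x=f(t)$. So the graph is a Hodge locus with a $k$-rational point, and Theorem~1 applies. \qed
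\sk
An abelian variety $A={\rm Ext}^1_{\rm MHS}(\Z,H_1(A))$ carries the variation whose fiber at $x$ is the extension with class $nx$. It satisfies (a), and its period map is locally injective. For an abelian variety, (b) says that the $n$-torsion points are rational. This gives the theorem of \cite{Si} quoted in the introduction.

\hd{Example~3.3.}For a unit $h$ on $X$, let $\KK(h)$ be the Kummer variation. It is an extension of $\Z$ by $\Z(1)$ in which the lifts of $1$ are the branches of $\log h$, and such a lift is a Hodge class exactly where the branch vanishes.

Let $k=\Q$, and let $X$ be the product of $\Gm$, with coordinate $u$, and the conic $x^2+y^2=1$. Put $v=x+iy$. Then $\HH=\KK((u/v)^n)$ satisfies (a). The curve $u=v$ is a Hodge locus through the rational point $(u,x,y)=(1,1,0)$, and its complex conjugate is the curve $uv=1$. So (b) cannot be omitted from Theorem~1. The Galois action on $H^1(X,\Z/2)$ is trivial, because each factor contributes a group of order $2$. So the theorem fails for $n=2$.

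\hd{Example~3.4.}Let $k=\QQ$, let $G\subset\GL_m(\Z)$ be finite, and let $T=\Gm^m$. Choose a connected \'etale Galois covering $B'\to B$ with group $G$ of an open subset $B\subset\Gm$, all over $k$. Set
$$X=(B'\times T)/G.$$
The branches of the logarithms of the characters of $T$ form a $G$-equivariant Kummer variation, an extension of $\Z^m$ by $\Z(1)$. It descends to a variation $\KK_T$ on $X$. Let $b$ be the coordinate of $B$, fix a transcendental $t\in B$, and put $\HH=\KK_T\oplus\KK(b/t)$. Its rank is $r=m+3$.

Let $z$ be the origin of the fiber $X_t\cong T$, so that $k(z)=k(t)$. The kernel of a primitive character $\chi$ of this fiber is a Hodge locus through $z$. The group $\Aut(\C/k(t))$ is transitive on the fiber $B'_t$, so the conjugates of $\ker\chi$ are the $\ker g\chi$ with $g\in G$. For general $\chi$ their number is $|G|/|G\cap\{\pm1\}|$. Varying $G$, we see that an integer replacing $M(r)$ in Theorem~2(i) must be a multiple of $M(r-3)/2$. Since (b) holds over $k(t)$, we also see that (a) cannot be omitted from Theorem~1.

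\hd{Example~3.5.}Let $k=\QQ$, let $\LL$ be the variation of weight $1$ of the Legendre family on $C={\mathbf P}^1\setminus\{0,1,\infty\}$, and let $t\in C$ be transcendental. On $X=C\times C$ consider the pure variation
$$\HH=\sHom(pr_1^*\LL,pr_2^*\LL)\oplus\sHom(\LL_t,pr_1^*\LL).$$
The line $\{t\}\times C$ is a Hodge locus which is not defined over $k$. So the rational point is needed in Theorems~1 and~4.

The union $\Sigma$ of the Hodge loci of all nonzero classes consists of the modular correspondences and of the lines $\{t'\}\times C$, for those $t'$ whose elliptic curve is isogenous to that of $t$. Every correspondence meets every such line, so $\Sigma$ is connected. It contains the diagonal, and hence $k$-rational points. But it contains only countably many of the conjugates of $\{t\}\times C$, so it is not stable under $\Aut(\C/k)$.

\hd{Remark~3.6.}Keep $k$, $\LL$, $t$ as in (3.5), and let $u,v$ be the coordinates of ${\mathbf A}^2$. The punctured line $v=tu$ is not defined over $k$, although its closure contains the origin. It is a Hodge locus of the mixed variation $\KK(tu/v)$ on $\{uv\ne0\}$, and also of the pure variation $\sHom(\LL_t,(v/u)^*\LL)$ on $\{uv(u-v)\ne0\}$. So Theorem~4 needs both purity and normal crossings.

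\end{document}
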